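\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\MI}{\operatorname{MI}}

\title{The Undecidability of Conditional Independence\\ for Spohn's Ranking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The laws of conditional independence for Spohn's ranking functions have been known since the 1990s to have no finite axiomatization, but it has remained open whether they admit any effective description. We show that they do not. The implication problem for natural conditional functions, i.e.\ ranking functions with finite domains and natural numbers as ranks, is $\Pi^0_1$-complete; hence it is undecidable, and no effective calculus is sound and complete for it. More generally, the problem is undecidable for every class of ranking functions that contains the finite ones with ranks in $\{0,\dots,6\}$. This covers infinite domains, possibility distributions with product conditioning, and relations annotated in the tropical or the Viterbi semiring. The main step is to impose an arbitrary embedded multivalued dependency on the worlds of rank zero, by means of independence statements, while keeping all ranks finite. Finally, we compare ranks with probabilities. We give a law of ranking functions in six variables that fails for a strictly positive distribution, and we show that it is undecidable which laws of probabilistic independence hold for ranks.
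\end{abstract}

\section{Introduction}

A ranking function assigns to each possible world a degree of disbelief. The worlds of rank zero are those compatible with what an agent believes, and the other worlds are arranged around them as in one of Lewis's systems of spheres \cite{Lewis}, with the difference that the distance between two spheres is a number. Ranking functions were introduced by Spohn \cite{Spohn88,Spohn12} to account for iterated changes of belief, and they are now a standard model in formal epistemology and in artificial intelligence. Since ranks can be subtracted, they come with a notion of conditioning, and thus with a notion of \emph{conditional independence}. The statement $X\ind Y\mid Z$ means that, once the values of the variables in $Z$ are known, learning those in $Y$ does not change the degrees of disbelief about $X$. Such statements are the basis of the ranking-theoretic versions of Bayesian networks and of causal reasoning.

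It is then natural to ask which independence statements follow from which. Spohn \cite{Spohn94} argues that these laws should be determined as completely as possible, both for strictly positive probability measures and for ranking functions with values in $\mathbb N$, which are called \emph{natural conditional functions}. The latter satisfy the graphoid axioms \cite{Spohn88,Hunter}. Studen\'y \cite{Studeny93,Studeny95} showed that their laws differ from those of probabilities and of database relations, and that they have no finite complete axiomatization. His theorem leaves room for an infinite but effective axiomatization, and even for a decision procedure. In the two neighbouring calculi the question has been settled: the implication problem is undecidable for database relations, by Herrmann \cite{Herrmann}, and for discrete probability distributions, by Li \cite{Li} and by K\"uhne and Yashfe \cite{KY}. More recently, ranking functions have been studied as relations annotated in the tropical semiring, and several fragments of their logic have been axiomatized in that setting \cite{Barlag,Hannula,Hirvonen}. To our knowledge, however, the decidability of the full implication problem has remained open, and Studen\'y's theorem is the strongest negative result about it. In this paper we prove that the problem is undecidable, and that the laws of natural conditional functions on finite domains cannot even be enumerated by an algorithm.

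There are two reasons why the known proofs do not carry over. First, they rely on variables that are functions of other variables, and so on combinations of values that are impossible. A natural conditional function regards nothing as impossible, and the statements that normally express that a variable is a copy of another one make both of them independent of everything else. Secondly, although the worlds of rank zero form a database relation, which we call the \emph{core}, a property of the core need not be reflected in the higher ranks. For instance, the core may consist of a single world.

We deal with the first difficulty by associating to each statement $\sigma$ twelve statements in nine further variables. They force the core to satisfy $\sigma$, and they put no other constraint on it: every relation that satisfies $\sigma$ is the projection of the core of a model with ranks at most $6$. The idea is to require $\sigma$ only conditionally on three binary variables. In the core these are independent of the original variables, so that conditioning on them has no effect, while at positive ranks they absorb the failure of $\sigma$. For the second difficulty we impose the same constraints on a whole family of conditional ranking functions. If their cores have a value in common, this value can be used to derive an exact independence statement.

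Together with a relational encoding of the word problem for monoids, these two constructions give the undecidability result. The encoding follows the ideas of \cite{Herrmann,KY,Li}, and we make no claim of novelty for it; we prove it in full because we need countermodels of a particular shape. The only undecidability result that we assume is the theorem of Gurevich and Lewis on the word problem \cite{Gurevich,GL}.

In the last part of the paper we return to the comparison with probability. We exhibit a rule in six variables that is valid for all ranking functions and fails for a strictly positive distribution; we know of no earlier rule of this kind. We also show that the implication problem for ranks remains undecidable when it is restricted to rules that are valid for all discrete probability distributions. Thus the difficulty of the problem is not inherited from its probabilistic counterpart.

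\section{Ranking-theoretic preliminaries}

In this section we fix the notions of independence for ranking functions and for relations, and we recall the form of the word problem that we will use. More background can be found in \cite{Spohn12,Studeny95,Hannula}.

Let $N$ be a finite set of \emph{variables}, where each $v\in N$ is given a nonempty \emph{domain} $D_v$. For $X\subseteq N$ let $D_X=\prod_{v\in X}D_v$; its elements are called \emph{tuples}. A \emph{statement} is an expression $X\ind Y\mid Z$, where $X,Y,Z$ are pairwise disjoint sets of variables; we write $X\ind Y$ if $Z$ is empty. A \emph{rule} consists of a finite set of statements, its \emph{premises}, and of one more statement, its \emph{conclusion}. The domains are not part of a rule.

\begin{notation}
We write $XY$ for $X\cup Y$, and $v$ for $\{v\}$. The restriction of a tuple $t$ to $X$ is $t[X]$, and for a set of tuples $R$ we let $R[X]=\{t[X]:t\in R\}$. The number $\iv{\varphi}$ is $1$ if the condition $\varphi$ holds, and $0$ otherwise.
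\end{notation}

\begin{definition}
A \emph{ranking function} on $N$ is a map $\kappa:D_N\to[0,\infty]$ whose range is well ordered and contains $0$. It is
\begin{enumerate}
\item \emph{finite} if all the domains are finite;
\item \emph{natural} if its range is contained in $\mathbb N$;
\item \emph{small} if its range is contained in $\{0,1,\dots,6\}$.
\end{enumerate}
A \emph{natural conditional function} is a finite natural ranking function.
\end{definition}

The condition on the range ensures that all the minima below are attained. The \emph{marginal} of $\kappa$ on $X\subseteq N$ is the ranking function on $X$ given by
\[
\kappa(x)=\min\{\kappa(t):t\in D_N,\ t[X]=x\}\qquad(x\in D_X),
\]
and we call $\kappa$ an \emph{extension} of each of its marginals. If $w\in D_W$ and $\kappa(w)<\infty$, then $\kappa^w(t)=\kappa(t,w)-\kappa(w)$ defines the \emph{conditional} ranking function $\kappa^w$ on $N\setminus W$.

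\begin{definition}
A ranking function $\kappa$ \emph{satisfies} $X\ind Y\mid Z$ if for all $x\in D_X$, $y\in D_Y$, $z\in D_Z$:
\begin{equation}\label{eq:ci}
\kappa(x,y,z)+\kappa(z)=\kappa(x,z)+\kappa(y,z).
\end{equation}
A rule is \emph{valid} in a class $\mathsf K$ of ranking functions if every member of $\mathsf K$ that is defined on the variables of the rule and satisfies its premises also satisfies its conclusion. The \emph{implication problem} for $\mathsf K$ asks whether a given rule is valid in $\mathsf K$.
\end{definition}

Note that (\ref{eq:ci}) only involves the marginal on $XYZ$. Hence a statement satisfied by $\kappa$ is satisfied by all its extensions.

\begin{definition}
A \emph{relation} on $N$ is a nonempty set $R\subseteq D_N$. It \emph{satisfies} $X\ind Y\mid Z$ if for all $t,u\in R$ with $t[Z]=u[Z]$ there is $w\in R$ with $w[XZ]=t[XZ]$ and $w[Y]=u[Y]$. It satisfies the \emph{functional dependency} $X\to v$ if any two of its tuples that agree on $X$ also agree on $v$. The \emph{core} of a ranking function $\kappa$ is the relation $\Core(\kappa)=\{t:\kappa(t)=0\}$.
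\end{definition}

Statements interpreted over relations are known as \emph{embedded multivalued dependencies}. The next two lemmas are elementary and essentially known; see \cite{Studeny95}, where the problem of finding a ranking function with given marginals is also studied.

\begin{lemma}\label{lem:basic}
Let $\kappa$ be a ranking function, and let $X,Y,Z,W$ be pairwise disjoint sets of variables.
\begin{enumerate}
\item If $\kappa$ satisfies $X\ind Y\mid Z$, then so does $\Core(\kappa)$.
\item If $\kappa$ is natural and $\kappa(x,y,z)=\alpha(x,z)+\beta(y,z)$ for some real-valued functions $\alpha,\beta$, then $\kappa$ satisfies $X\ind Y\mid Z$.
\item $\kappa$ satisfies $X\ind Y\mid ZW$ if and only if $\kappa^w$ satisfies $X\ind Y\mid Z$ for all $w\in D_W$ with $\kappa(w)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if $\kappa(x,z)=\kappa(y,z)=0$ then $\kappa(x,y,z)=0$ by (\ref{eq:ci}), and so $(x,y,z)$ extends to a tuple of the core. For (2), let $\alpha_z=\min_x\alpha(x,z)$ and $\beta_z=\min_y\beta(y,z)$. Then $\kappa(x,z)=\alpha(x,z)+\beta_z$, $\kappa(y,z)=\alpha_z+\beta(y,z)$ and $\kappa(z)=\alpha_z+\beta_z$, which gives (\ref{eq:ci}). For (3), if $\kappa(w)<\infty$ the equations for $\kappa$ and for $\kappa^w$ differ by $2\kappa(w)$ on each side. If $\kappa(w)=\infty$, both sides of the equation for $\kappa$ are infinite.
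\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\kappa_1$ and $\kappa_2$ be small ranking functions on $N_1$ and $N_2$, with the same domains and the same marginal on $N_1\cap N_2$. Then
\[
\kappa(t)=\max\{\kappa_1(t[N_1]),\ \kappa_2(t[N_2])\}
\]
is a small ranking function on $N_1\cup N_2$ that extends both.
\end{lemma}
\begin{proof}
Let $s\in D_{N_1}$. Every tuple $t$ extending $s$ has $\kappa(t)\geq\kappa_1(s)$. Since the marginals agree, $s[N_1\cap N_2]$ extends to some $u\in D_{N_2}$ with $\kappa_2(u)=\kappa_1(s[N_1\cap N_2])\leq\kappa_1(s)$. The tuple $t$ that combines $s$ and $u$ has $\kappa(t)=\kappa_1(s)$. The argument for $N_2$ is symmetric.
\end{proof}

We say that $\kappa$ is obtained by \emph{gluing} $\kappa_1$ and $\kappa_2$ along $N_1\cap N_2$. It satisfies all the statements satisfied by either of them.

Let us now turn to the word problem. An \emph{instance} is a tuple $\Phi=(G,T,e,g,h)$, where $G$ is a finite set, $e,g,h\in G$, and $T\subseteq G^3$ contains $(a,e,a)$ and $(e,a,a)$ for all $a\in G$. A \emph{solution} of $\Phi$ in a monoid $M$ is a map $\varphi:G\to M$ such that $\varphi(e)=1$ and $\varphi(a)\varphi(b)=\varphi(c)$ for all $(a,b,c)\in T$. We say that $\Phi$ \emph{holds} in $M$ if $\varphi(g)=\varphi(h)$ for all its solutions in $M$, and that it \emph{fails} in $M$ otherwise.

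\begin{theorem}[\cite{GL}, see also \cite{Gurevich}]\label{thm:GL}
The set of instances that hold in all monoids and the set of instances that fail in some finite monoid are effectively inseparable. In particular, no decidable set contains the former and is disjoint from the latter, and the latter is $\Sigma^0_1$-complete.
\end{theorem}

\begin{remark}
The theorem is proved in \cite{GL} for implications between semigroup equations, and with a smaller class of finite countermodels. To obtain the form above, one adjoins an identity, introduces a letter for each subword of the given equations, and writes an equation $a=b$ between letters as the triple $(a,e,b)$. This translation is computable, and it preserves both validity and finite refutability.
\end{remark}

\section{From monoids to relations}\label{sec:rel}

In this section we associate to each instance $\Phi$ a set of statements with two distinguished variables $I$ and $Q$. If $\Phi$ holds in all monoids, the statements will imply $I\ind Q$ over relations; otherwise they will have a model in which $I$ and $Q$ are equal and take two values. We first use functional dependencies, and then we eliminate them. Throughout the section, $\Phi=(G,T,e,g,h)$ is fixed.

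\subsection{Functional dependencies}

We use a von Staudt configuration, in which each generator appears on the three sides of a triangle. Herrmann's proof \cite{Herrmann} is based on a coordinatization of this kind, and the triangle is that of the partial Dowling geometries of \cite{KY}; see also \cite{Li}.

Let $N_\Phi$ consist of the variables $E_1,E_2,E_3,I$, and of a variable $a^{ij}$ for each $a\in G$ and $1\leq i<j\leq 3$. Let $\Delta_\Phi$ be the set of the following conditions, for all such $a,i,j$:
\begin{itemize}
\item[(D1)] $E_i\ind a^{ij}$, \quad $E_i\,a^{ij}\to E_j$, \quad $E_iE_j\to a^{ij}$;
\item[(D2)] $E_j\ind e^{ij}$, \quad $E_j\,e^{ij}\to E_i$;
\item[(D3)] $E_1\,a^{12}\ind b^{23}$ \ and \ $a^{12}\,b^{23}\to c^{13}$, \ whenever $(a,b,c)\in T$;
\item[(D4)] $E_1\to I$, \quad $g^{12}\,h^{12}\to I$.
\end{itemize}

\begin{lemma}\label{lem:fdsound}
If $\Phi$ holds in all (finite) monoids, then $I$ is constant in every (finite) relation that satisfies $\Delta_\Phi$.
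\end{lemma}
\begin{proof}
Let $R$ be such a relation and fix $o\in R$. For each variable $a^{ij}$ let
\[
\hat a^{ij}=\{(t[E_i],t[E_j]) : t\in R,\ t[a^{ij}]=o[a^{ij}]\}.
\]
By the first two conditions in (D1), this is the graph of a map from $R[E_i]$ to $R[E_j]$. By (D2), each $\hat e^{ij}$ is a bijection. We compose maps from left to right.

Let $(a,b,c)\in T$ and $x\in R[E_1]$. By the independence statements in (D1) and (D3), there is $t\in R$ with $t[E_1]=x$ that agrees with $o$ on $a^{12}$ and on $b^{23}$. By (D3) it also agrees with $o$ on $c^{13}$. Therefore
\[
\hat a^{12}\,\hat b^{23}=\hat c^{13}.
\]
In particular $\hat a^{12}\hat e^{23}=\hat a^{13}=\hat e^{12}\hat a^{23}$ for all $a\in G$. Let $\varphi(a)=\hat a^{12}(\hat e^{12})^{-1}$, and consider the bijection $\varepsilon=\hat e^{12}\hat e^{23}$. Then $\varphi(e)$ is the identity and $\varphi(a)\varepsilon=\hat a^{13}$. For $(a,b,c)\in T$ we get
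\[
\varphi(a)\varphi(b)\varepsilon=\varphi(a)\,\hat b^{13}=\varphi(a)\,\hat e^{12}\,\hat b^{23}=\hat a^{12}\,\hat b^{23}=\hat c^{13}=\varphi(c)\varepsilon .
\]
Thus $\varphi$ is a solution of $\Phi$ in the monoid of self-maps of $R[E_1]$, which is finite if $R$ is. It follows that $\varphi(g)=\varphi(h)$, i.e.\ $\hat g^{12}=\hat h^{12}$.

Now let $s\in R$. By (D1) there are $t,u\in R$ that agree with $s$ on $E_1$, with $t[g^{12}]=o[g^{12}]$ and $u[h^{12}]=o[h^{12}]$. Since $\hat g^{12}=\hat h^{12}$, they also agree with each other on $E_2$. The last condition in (D1) then gives $t[h^{12}]=u[h^{12}]=o[h^{12}]$. By (D4) we conclude that $s[I]=t[I]=o[I]$.
\end{proof}

\begin{lemma}\label{lem:fdmodel}
If $\Phi$ fails in a monoid $M$, then $\Delta_\Phi$ is satisfied by a relation $R$ with $R[I]=D_I=\{0,1\}$, whose domains are finite if $M$ is.
\end{lemma}
\begin{proof}
Let $\varphi$ be a solution in $M$ with $\varphi(g)\neq\varphi(h)$, and consider the monoid algebra $\mathbb F_2[M]$ over the field with two elements. To each $(x_1,x_2,x_3)\in\mathbb F_2[M]^3$ we associate the tuple $t$ such that
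\[
t[E_i]=x_i,\qquad t[a^{ij}]=x_j+x_i\varphi(a),
\]
and $t[I]$ is the coefficient of $\varphi(g)$ in $x_1(\varphi(g)+\varphi(h))$. Let $R$ be the set of these tuples. The independence statements hold because the projections of $R$ on $E_ia^{ij}$, on $E_je^{ij}$ and on $E_1a^{12}b^{23}$ are full powers of $\mathbb F_2[M]$. The functional dependencies in (D1) and (D2) are clear, and so is $E_1\to I$. The remaining ones follow from
\[
t[c^{13}]=t[b^{23}]+t[a^{12}]\varphi(b)\quad\text{for }(a,b,c)\in T,\qquad t[g^{12}]+t[h^{12}]=x_1(\varphi(g)+\varphi(h)).
\]
Finally, $t[I]=0$ if $x_1=0$, and $t[I]=1$ if $x_1=1$.
\end{proof}

\subsection{Independence statements}

Functional dependencies can be removed by duplicating the variables. This device goes back to Beeri and Vardi \cite{BV}, and it is also used in \cite{Herrmann}. Let $N^*_\Phi$ be obtained from $N_\Phi$ by adding a variable $v'$ for each $v\in N_\Phi$, and one more variable $Q$. Let $\Sigma_\Phi$ consist of:
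\begin{itemize}
\item[(S1)] the independence statements in $\Delta_\Phi$;
\item[(S2)] $v\ind v'\mid X$, for each functional dependency $X\to v$ in $\Delta_\Phi$;
\item[(S3)] $v\ind N^*_\Phi\setminus\{v,v'\}\mid v'$ \ and \ $v'\ind N^*_\Phi\setminus\{v,v'\}\mid v$, \ for each $v\in N_\Phi$.
\end{itemize}
In (S2) we always have $v\notin X$, so these are statements in our sense.

\begin{proposition}\label{prop:rel}
The following hold.
\begin{enumerate}
\item If $\Phi$ holds in all (finite) monoids, then every (finite) relation that satisfies $\Sigma_\Phi$ satisfies $I\ind Q$.
\item If $\Phi$ fails in a monoid $M$, then $\Sigma_\Phi$ is satisfied by a relation $R$ with $D_I=D_Q=\{0,1\}$ and $R[IQ]=\{(0,0),(1,1)\}$, whose domains are finite if $M$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
For (2), take the relation of Lemma \ref{lem:fdmodel}, let each $v'$ be a copy of $v$, and let $Q$ be a copy of $I$. Then (S1) still holds. Each statement in (S2) and (S3) holds because its left-hand variable is a function of its conditioning variables.

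For (1), let $R$ be a (finite) relation on $N^*_\Phi$ that satisfies $\Sigma_\Phi$. For $v\in N_\Phi$, let $\sim_v$ be the equivalence relation on $R$ generated by the pairs of tuples that agree on $v$ or on $v'$. We claim that for all $X\subseteq N_\Phi$ and $t,u\in R$:
\begin{itemize}
\item[$(*)$] if $t\sim_v u$ for all $v\in X$, then there is $t^*\in R$ such that $t^*[X]=u[X]$, $t^*[Q]=t[Q]$, and $t^*\sim_v t$ for all $v\in N_\Phi$.
\end{itemize}
Suppose first that $X=\{v\}$. Let $t=u_0,\dots,u_n=u$ be a chain in $R$ in which consecutive tuples agree on $v$ or on $v'$, and let $t_k$ be obtained from $t$ by replacing its values on $v,v'$ with those of $u_k$. Then $t_0=t\in R$. If $t_k\in R$, one of the two statements in (S3) applies to $t_k$ and $u_{k+1}$, and it gives $t_{k+1}\in R$. So we can take $t^*=t_n$. This operation only changes the values on $v,v'$ and preserves all the equivalence classes, so the general case follows by performing it for each $v\in X$ in turn.

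For $t\in R$, let $\bar t$ be the tuple on $N_\Phi$ whose value on $v$ is the $\sim_v$-class of $t$, and let $\bar R=\{\bar t:t\in R\}$. We show that $\bar R$ satisfies $\Delta_\Phi$. The independence statements in $\Delta_\Phi$ have no conditioning variables, and $\bar t[v]$ only depends on $t[v]$; hence they pass from $R$ to $\bar R$. Consider then $X\to v$ in $\Delta_\Phi$, and suppose that $\bar t[X]=\bar u[X]$. Take $t^*$ as in $(*)$. By (S2) there is $w\in R$ with $w[v]=t^*[v]$ and $w[v']=u[v']$. Thus $t\sim_v t^*\sim_v w\sim_v u$, i.e.\ $\bar t[v]=\bar u[v]$.

By Lemma \ref{lem:fdsound}, $t\sim_I u$ for all $t,u\in R$. By $(*)$, some tuple of $R$ agrees with $u$ on $I$ and with $t$ on $Q$, and so $R$ satisfies $I\ind Q$.
\end{proof}

\begin{remark}\label{rem:collapse}
The set $\Sigma_\Phi$ cannot be used as it stands for natural ranking functions. If a natural $\kappa$ satisfies (S3), then $\kappa(t)-\kappa(t[vv'])$ depends neither on $t[v]$ nor on $t[v']$, and hence $vv'$ is independent of all the other variables. Thus $\kappa$ satisfies $I\ind Q$ whatever $\Phi$ is.
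\end{remark}

\section{The cores of ranking functions}\label{sec:core}

In view of Remark \ref{rem:collapse}, we need to impose a statement on the core without imposing it on the ranking function. In this section we show that this can always be done with auxiliary variables. We first define the auxiliary statements and prove that they are strong enough over relations, and then we construct small ranking functions that satisfy them.

\subsection{Auxiliary statements}

The starting point is the following inference, which is sound for relations. As Lemma \ref{lem:weak} will show, its premises do not force the same conclusion for ranks.

\begin{lemma}\label{lem:link}
Let $X,Y,K,L$ be pairwise disjoint sets of variables. A relation that satisfies
\[
K\ind Y,\qquad X\ind L\mid K,\qquad X\ind Y\mid L
\]
also satisfies $X\ind Y$.
\end{lemma}
\begin{proof}
Let $t,u$ be tuples of the relation. The first statement gives a tuple $s$ with $s[K]=t[K]$ and $s[Y]=u[Y]$. The second, applied to $t$ and $s$, gives $w$ with $w[X]=t[X]$ and $w[L]=s[L]$. The third, applied to $w$ and $s$, gives a tuple that agrees with $t$ on $X$ and with $u$ on $Y$.
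\end{proof}

\begin{definition}
Let $\sigma$ be the statement $X\ind Y\mid Z$, and let $S=XYZ$. Take new variables $F_n,K_n,L_n$ for $n=1,2,3$. We denote by $\sigma^\circ$ the set of the following statements:
\begin{itemize}
\item[(A1)] $K_n\ind F_n$, \quad $S\ind L_n\mid K_n$, \quad $S\ind F_n\mid L_n$, \quad for $n=1,2,3$;
\item[(A2)] $F_1\ind F_2\mid S$, \quad $F_1F_2\ind F_3\mid S$;
\item[(A3)] $X\ind Y\mid ZF_1F_2F_3$.
\end{itemize}
For a finite set of statements $\Sigma$ we let $\Sigma^\circ=\bigcup_{\sigma\in\Sigma}\sigma^\circ$, where different statements receive disjoint sets of new variables.
\end{definition}

\begin{proposition}\label{prop:auxsound}
Every relation that satisfies $\sigma^\circ$ satisfies $\sigma$.
\end{proposition}
\begin{proof}
Let $R$ satisfy $\sigma^\circ$, and let $t,u\in R$ agree on $Z$. By (A1) and Lemma \ref{lem:link}, $R$ satisfies $S\ind F_n$. So for each $n$ there is a tuple of $R$ that agrees with $t$ on $S$ and with $u$ on $F_n$. By (A2), these three tuples can be combined into some $w\in R$ that agrees with $t$ on $S$ and with $u$ on $F_1F_2F_3$. Now $w$ and $u$ agree on $ZF_1F_2F_3$, and (A3) gives a tuple that agrees with $t$ on $XZ$ and with $u$ on $Y$.
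\end{proof}

\subsection{Small extensions}

To a relation $R$ on $N$ we associate the ranking function
\[
\mu_R(t)=3\iv{t\notin R}.
\]
Its core is $R$, and its marginal on $X\subseteq N$ is $\mu_{R[X]}$. Even if $R$ satisfies $X\ind Y\mid Z$, in general $\mu_R$ does not: if $z\in R[Z]$, $(x,z)\notin R[XZ]$ and $(y,z)\notin R[YZ]$, then $(x,y,z)$ has rank $3$, where (\ref{eq:ci}) requires $6$. The variables $F_n$ will compensate for this difference, one unit each. Their conditional ranks are given by the function $\nu:\{0,1,2\}\times\{0,1\}\to\{0,1\}$ defined by
\[
\nu(l,0)=\iv{l=2},\qquad \nu(l,1)=\iv{l=0}.
\]
Observe that $\nu(0,f)=f$, and that for every $l$ there is $f$ such that $\nu(l,f)=0$. We first show that a dependence of one unit is compatible with (A1).

\begin{lemma}\label{lem:weak}
Let $\lambda:D_S\to\{0,1,2\}$ be a map that takes the value $0$, and let $\mu(s)=3\iv{\lambda(s)\neq0}$. Let $F,K,L$ be new variables with $D_F=\{0,1\}$ and $D_K=D_L=\{0,1,2\}$. Then the ranking function
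\[
\eta(s,f)=\mu(s)+\nu(\lambda(s),f)
\]
has a small extension to $SFKL$ that satisfies $K\ind F$, $S\ind L\mid K$ and $S\ind F\mid L$.
\end{lemma}
\begin{proof}
Let $\kappa(s,k,l,f)$ be the maximum of the following three numbers:
\begin{align*}
m_1(s,k,l)&=\mu(s)+2\iv{k\neq\lambda(s)}+\iv{l\neq k},\\
m_2(s,l,f)&=\mu(s)+\iv{l\neq\lambda(s)}+\nu(l,f),\\
m_3(k,f)&=2\iv{k\neq0}+f.
\end{align*}
Clearly $\kappa\leq 6$. We show that $m_1,m_2,m_3$ are the marginals of $\kappa$ on $SKL$, $SLF$ and $KF$, respectively. It suffices to complete the arguments of each of them so that the other two do not exceed it. Note that if $\lambda(s)\neq0$, then $m_3\leq3=\mu(s)$, and so $m_3\leq m_1$ and $m_3\leq m_2$ hold automatically.
\begin{enumerate}
\item Let $(s,k,l)$ be given. If $\lambda(s)=0$ and $k\neq0$, take $f=0$; then $m_2\leq2$, $m_3=2$ and $m_1\geq2$. In the other cases take $f$ with $\nu(l,f)=0$. Then $m_2\leq m_1$, since $\iv{l\neq\lambda(s)}\leq\iv{k\neq\lambda(s)}+\iv{l\neq k}$. It remains to bound $m_3$ when $\lambda(s)=k=0$. Here $m_3=f\leq\iv{l\neq0}=m_1$, because $l=0$ forces $f=0$.
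\item Let $(s,l,f)$ be given, and take $k=\lambda(s)$. Then $m_1=\mu(s)+\iv{l\neq\lambda(s)}\leq m_2$. If $\lambda(s)=0$, we also have $m_3=f\leq\iv{l\neq0}+\nu(l,f)=m_2$.
\item Let $(k,f)$ be given. Take $l=k$ and any $s$ with $\lambda(s)=0$. If $k=0$, then $m_1=0$ and $m_2=f=m_3$. If $k\neq0$, then $m_1=2$, $m_2\leq2$ and $m_3\geq2$.
\end{enumerate}
In particular $\kappa$ takes the value $0$, so it is a small ranking function. The three statements follow from Lemma \ref{lem:basic}(2), applied to $m_3$, $m_1$ and $m_2$. Finally, since $\nu\leq1$, the minimum of $m_2(s,l,f)$ over $l$ is attained at $l=\lambda(s)$, and it equals $\eta(s,f)$.
\end{proof}

\begin{proposition}\label{prop:ext}
If a relation $R$ satisfies $\sigma$, then $\mu_R$ has a small extension that satisfies $\sigma^\circ$, in which each new variable has at most three values.
\end{proposition}
\begin{proof}
Let $\sigma$ be $X\ind Y\mid Z$ and $S=XYZ$. For $s=(x,y,z)\in D_S$ let
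\[
\lambda(s)=\iv{(x,z)\notin R[XZ]}+\iv{(y,z)\notin R[YZ]}.
\]
Since $R$ satisfies $\sigma$, we have $\lambda(s)=0$ if and only if $s\in R[S]$. So the marginal of $\mu_R$ on $S$ is $\mu(s)=3\iv{\lambda(s)\neq0}$. For $f_1,f_2,f_3\in\{0,1\}$ define
\begin{equation}\label{eq:kzero}
\kappa_0(s,f_1,f_2,f_3)=\mu(s)+\sum_{n=1}^3\nu(\lambda(s),f_n).
\end{equation}
Taking the minimum over $f_n$ deletes the $n$-th summand. Hence $\kappa_0$ extends $\mu$, its marginal on each $SF_n$ is the function $\eta$ of Lemma \ref{lem:weak}, and it satisfies (A2) by Lemma \ref{lem:basic}(2).

Let $m=f_1+f_2+f_3$. The right-hand side of (\ref{eq:kzero}) equals $m$, $3$ or $6-m$, according to whether $\lambda(s)$ is $0$, $1$ or $2$. Thus $\kappa_0$ is small, and in all three cases
\[
\kappa_0(s,f_1,f_2,f_3)=(3-m)\lambda(s)+m.
\]
For fixed $z,f_1,f_2,f_3$, this is the sum of a function of $x$ and a function of $y$. So $\kappa_0$ satisfies (A3), again by Lemma \ref{lem:basic}(2).

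Starting from $\kappa_0$, for $n=1,2,3$ in turn we glue along $SF_n$ the ranking function on $SF_nK_nL_n$ provided by Lemma \ref{lem:weak}. The result also satisfies (A1). Gluing it with $\mu_R$ along $S$ gives the required extension.
\end{proof}

We can now characterize the cores of the models of $\Sigma^\circ$.

\begin{theorem}\label{thm:core}
Let $\Sigma$ be a finite set of statements in the variables $N$, and let $R$ be a relation on $N$. The following are equivalent:
\begin{enumerate}
\item $R$ satisfies $\Sigma$;
\item $\mu_R$ has a small extension that satisfies $\Sigma^\circ$, in which each new variable has at most three values;
\item $R=\Core(\kappa)[N]$ for some ranking function $\kappa$ that satisfies $\Sigma^\circ$.
\end{enumerate}
\end{theorem}
\begin{proof}
To see that (1) implies (2), apply Proposition \ref{prop:ext} to each $\sigma\in\Sigma$ and glue the resulting extensions along $N$. Every extension $\kappa$ of $\mu_R$ has $\Core(\kappa)[N]=\Core(\mu_R)=R$, so (2) implies (3). Finally, (3) implies (1) by Lemma \ref{lem:basic}(1) and Proposition \ref{prop:auxsound}.
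\end{proof}

\section{The implication problem}

The previous sections allow us to force $I\ind Q$ in the core. The conclusion of a rule, however, concerns all ranks. In this section we bridge this gap and obtain the main results; we then use the same rules to compare ranks with probabilities.

\subsection{From cores to ranks}

\begin{definition}\label{def:rule}
Let $\Gamma$ be a finite set of statements in a set of variables $N$ that contains $I$ and $Q$, and let $A,B,P,J,C_1,C_2$ be new variables. The rule $\rho(\Gamma)$ has conclusion $A\ind B$ and the following premises:
\begin{itemize}
\item[(R1)] $X\ind Y\mid ZAB$, for each statement $X\ind Y\mid Z$ in the set
\[
\Gamma'=\Gamma\cup\{\,P\ind J\mid I,\ \ P\ind Q\mid J\,\};
\]
\item[(R2)] $AB\ind P$, \quad $AB\ind Q$;
\item[(R3)] $A\ind B\mid PQ$.
\end{itemize}
The rule $\rho^+(\Gamma)$ is obtained from $\rho(\Gamma)$ by adding the premises
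\begin{itemize}
\item[(R4)] $C_1\ind C_2$, \quad $C_1\ind C_2\mid AB$, \quad $A\ind B\mid C_1$, \quad $A\ind B\mid C_2$.
\end{itemize}
\end{definition}

The premises (R4) are those of Studen\'y's rule \cite{Studeny89}. They are only needed for the comparison with probability in Subsection \ref{sec:prob}.

\begin{proposition}\label{prop:sound}
Suppose that every (finite) relation that satisfies $\Gamma$ satisfies $I\ind Q$. Then $\rho(\Gamma)$ is valid in the class of all (finite) ranking functions.
\end{proposition}
\begin{proof}
Let $\kappa$ be a (finite) ranking function that satisfies the premises. Choose $p\in D_P$ and $q\in D_Q$ with $\kappa(p)=\kappa(q)=0$. We claim that for all $a\in D_A$ and $b\in D_B$:
\begin{equation}\label{eq:mode}
\kappa(a,b,p,q)=\kappa(a,b).
\end{equation}
This is clear if $\kappa(a,b)=\infty$. Otherwise, let $R$ be the core of the conditional ranking function $\kappa^{(a,b)}$. By (R1) and Lemma \ref{lem:basic}(1),(3), the relation $R$ satisfies $\Gamma'$. By hypothesis it satisfies $I\ind Q$, and hence $P\ind Q$ by Lemma \ref{lem:link}. By (R2) we have $\kappa(a,b,p)=\kappa(a,b)=\kappa(a,b,q)$, which means that $p\in R[P]$ and $q\in R[Q]$. Therefore $(p,q)\in R[PQ]$, and this is (\ref{eq:mode}).

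Taking minima in (\ref{eq:mode}) gives $\kappa(a,p,q)=\kappa(a)$, $\kappa(b,p,q)=\kappa(b)$ and $\kappa(p,q)=0$. Thus the equation for (R3) at $(a,b,p,q)$ reads $\kappa(a,b)=\kappa(a)+\kappa(b)$, and $\kappa$ satisfies $A\ind B$.
\end{proof}

Before constructing the countermodels, let us take care of (R4).

\begin{example}\label{ex:studeny}
Let $A,B,C_1,C_2$ have domain $\{0,1\}$. Write $\pi_0(a,b)=a$ and $\pi_1(a,b)=b$, and let
\[
\theta(a,b,c_1,c_2)=3\bigl(\pi_{c_1}(a,b)+\pi_{c_2}(a,b)-ab\bigr).
\]
Since $\min\{a,b\}=ab$, this is a small ranking function. Its marginal on $ABC_n$ is $3\pi_{c_n}(a,b)$, its marginal on $C_1C_2$ is zero, and its marginal on $AB$ is $3ab$. By Lemma \ref{lem:basic}(2) it satisfies (R4). It does not satisfy $A\ind B$, since its marginals on $A$ and on $B$ are zero.
\end{example}

\begin{proposition}\label{prop:counter}
Suppose that $\Gamma$ is satisfied by a small ranking function $\gamma$ on $N$ such that $D_I=D_Q=\{0,1\}$ and the marginal of $\gamma$ on $IQ$ is $3\iv{i\neq q}$. Then some small ranking function, which is finite if $\gamma$ is, satisfies the premises of $\rho^+(\Gamma)$ and not its conclusion.
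\end{proposition}
\begin{proof}
Let all the new variables have domain $\{0,1\}$. The ranking functions
\[
3\iv{p\neq i}+3\iv{i\neq j}\ \text{ on }PIJ,\qquad 3\iv{p\neq j}+3\iv{j\neq q}\ \text{ on }PJQ
\]
satisfy $P\ind J\mid I$ and $P\ind Q\mid J$, respectively. Both have the marginal $3\iv{p\neq j}$ on $PJ$, so we can glue them. The result takes values in $\{0,3,6\}$, it vanishes exactly when $p=i=j=q$, and it equals $3$ when $p=i=j\neq q$. Hence its marginals on $IQ$ and on $PQ$ are $3\iv{i\neq q}$ and $3\iv{p\neq q}$.

Glue this function with $\gamma$ along $IQ$, and call the result $\kappa_{01}$. Let $\kappa_{10}$ be obtained from $\kappa_{01}$ by exchanging the two values of $Q$, and let $\kappa_{00}$ and $\kappa_{11}$ be identically zero on the same domains. All four functions satisfy $\Gamma'$. Define
\[
\kappa(a,b,t)=3ab+\kappa_{ab}(t).
\]
Since $\kappa_{11}=0$, the ranking function $\kappa$ is small. Its marginal on $AB$ is $3ab$, and $\kappa^{(a,b)}=\kappa_{ab}$. Thus (R1) holds by Lemma \ref{lem:basic}(3). The marginals of each $\kappa_{ab}$ on $P$ and on $Q$ are zero, so (R2) holds. As for (R3), for all $p,q$ we have
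\[
\kappa(0,1,p,q)+\kappa(1,0,p,q)=3\iv{p\neq q}+3\iv{p=q}=3=\kappa(0,0,p,q)+\kappa(1,1,p,q).
\]
Hence for fixed $p,q$ the marginal $\kappa(a,b,p,q)$ is the sum of a function of $a$ and a function of $b$, and Lemma \ref{lem:basic}(2) applies. Gluing $\kappa$ along $AB$ with the function $\theta$ of Example \ref{ex:studeny} completes the proof.
\end{proof}

\subsection{Undecidability}

For an instance $\Phi$, consider the rules
\[
\rho_\Phi=\rho(\Sigma_\Phi^\circ),\qquad \rho^+_\Phi=\rho^+(\Sigma_\Phi^\circ).
\]
Both can be computed from $\Phi$.

\begin{theorem}\label{thm:reduction}
For every instance $\Phi$ the following are equivalent:
\begin{enumerate}
\item $\Phi$ holds in all monoids;
\item $\rho_\Phi$ is valid in the class of all ranking functions;
\item $\rho^+_\Phi$ is valid in the class of small ranking functions.
\end{enumerate}
The same is true if monoids and ranking functions are required to be finite throughout.
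\end{theorem}
\begin{proof}
We prove the two versions together. Assume (1). A (finite) relation that satisfies $\Sigma^\circ_\Phi$ satisfies $\Sigma_\Phi$ by Proposition \ref{prop:auxsound}, and then $I\ind Q$ by Proposition \ref{prop:rel}(1). So (2) follows from Proposition \ref{prop:sound}. Clearly (2) implies (3).

Suppose now that $\Phi$ fails in some (finite) monoid, and let $R$ be the relation given by Proposition \ref{prop:rel}(2). By Theorem \ref{thm:core}, $\mu_R$ has a (finite) small extension that satisfies $\Sigma^\circ_\Phi$. Its marginal on $IQ$ is $\mu_{R[IQ]}(i,q)=3\iv{i\neq q}$. By Proposition \ref{prop:counter}, (3) fails.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:main}
Let $\mathsf K$ be a class of ranking functions that contains all the finite small ones.
\begin{enumerate}
\item The implication problem for $\mathsf K$ is undecidable.
\item If all members of $\mathsf K$ are finite, the problem is $\Pi^0_1$-hard.
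\item For the class of natural conditional functions, and for the class of all finite ranking functions, the problem is $\Pi^0_1$-complete.
\end{enumerate}
Moreover, \emph{(1)} and \emph{(2)} hold already for the rules $\rho_\Phi$, and also for the rules $\rho^+_\Phi$.
\end{theorem}
\begin{proof}
Let $V$ be the set of instances $\Phi$ such that $\rho_\Phi$ is valid in $\mathsf K$. A counterexample to $\rho^+_\Phi$ is also a counterexample to $\rho_\Phi$. So, by the two versions of Theorem \ref{thm:reduction}, $V$ contains the instances that hold in all monoids, and no instance that fails in a finite monoid. If all members of $\mathsf K$ are finite, $V$ is exactly the set of instances that hold in all finite monoids. Both facts remain true with $\rho^+_\Phi$ in place of $\rho_\Phi$. Now (1), (2) and the last claim follow from Theorem \ref{thm:GL}.

For (3), it remains to enumerate the rules that are not valid. Natural conditional functions can be listed, up to renaming of values, and checked one by one. For arbitrary finite ranking functions, we list the sizes of the domains together with the set of tuples of infinite rank. For each such choice, the existence of a counterexample is expressed by a first-order sentence about $(\mathbb R,+,<,0)$, and so it is decidable.
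\end{proof}

In particular, Studen\'y's theorem extends from finite axiomatizations to all effective ones, including those that use infinitely many schemes, auxiliary variables, or a richer language.

\begin{corollary}
The set of rules that are valid for natural conditional functions is not recursively enumerable. Hence no calculus whose proofs can be checked by an algorithm is sound and complete for it.
\end{corollary}

The reduction also shows that the size of the domains matters.

\begin{corollary}
There is a rule that is valid for all finite ranking functions and fails for a small ranking function with infinite domains.
\end{corollary}
\begin{proof}
The implication from $ab=1$ to $ba=1$ holds in all finite monoids, and it fails in the monoid of self-maps of $\mathbb N$. Apply the two versions of Theorem \ref{thm:reduction} to the corresponding instance.
\end{proof}

\begin{remark}
Over finite domains, ranking functions are, up to an additive constant, the nonempty relations annotated in the tropical semiring, and (\ref{eq:ci}) is the notion of independence of \cite{Barlag,Hannula} for that semiring. The map $\kappa\mapsto 2^{-\kappa}$ turns them into the normalized relations annotated in the Viterbi semiring $([0,1],\max,\cdot)$, i.e.\ into possibility distributions with product conditioning. By Theorem \ref{thm:main}, the implication problem is $\Pi^0_1$-hard in each of these settings, whether or not the relations are required to have full support.
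\end{remark}

\subsection{Ranks and probabilities}\label{sec:prob}

By a \emph{distribution} we mean a probability distribution on finite domains, with the usual notion of conditional independence. It is \emph{strictly positive} if every tuple has positive probability. The probabilistic status of our rules does not depend on $\Gamma$.

\begin{proposition}\label{prop:prob}
Let $\Gamma$ be as in Definition \ref{def:rule}.
\begin{enumerate}
\item The rule $\rho^+(\Gamma)$ is valid for all distributions.
\item The rule $\rho(\Gamma)$ fails for a strictly positive distribution of binary variables.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) we recall the argument of \cite{Studeny89}. Let $\MI$ denote conditional mutual information. Expanding it in terms of entropies gives the identity
\begin{multline*}
\MI(C_1;C_2)+\MI(C_1;C_2\mid AB)+\MI(A;B\mid C_1)+\MI(A;B\mid C_2)\\
=\MI(A;B)+\MI(A;B\mid C_1C_2)+\MI(C_1;C_2\mid A)+\MI(C_1;C_2\mid B).
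\end{multline*}
All the terms are nonnegative, and the left-hand side vanishes under (R4). So $\MI(A;B)=0$.

For (2), let $P$, $J$ and the variables in $N$ take the values $\pm1$. For $\delta\in\{0,\frac14,-\frac14\}$ let
\[
\mathrm{Pr}_\delta(p,i,j,q)=\frac1{16}\Bigl(1+\frac{pi}{4}+\frac{ij}{4}+\frac{pj}{16}+\delta jq+\frac{\delta pq}{16}\Bigr).
\]
The absolute values of the five nonconstant terms in the bracket add up to at most $53/64$, so this is a strictly positive distribution on $PIJQ$. Its marginals on $PIJ$, $PJQ$ and $PQ$ are
\[
\frac18\Bigl(1+\frac{pi}{4}\Bigr)\Bigl(1+\frac{ij}{4}\Bigr),\qquad
\frac18\Bigl(1+\frac{pj}{16}\Bigr)(1+\delta jq),\qquad
\frac14\Bigl(1+\frac{\delta pq}{16}\Bigr),
\]
and its marginal on $IQ$ is uniform. Extend $\mathrm{Pr}_\delta$ by taking its product with the uniform distribution on $N\setminus\{I,Q\}$. The marginal on $N$ is then uniform, so $\Gamma$ holds. The first two marginals above give the other two statements in $\Gamma'$.

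Let $A,B$ take the values $0,1$, and give the pairs $(0,0),(0,1),(1,0),(1,1)$ probabilities proportional to
\[
1,\qquad 1,\qquad 1,\qquad 1-2^{-12}.
\]
Conditionally on these four pairs, let the other variables be distributed according to $\mathrm{Pr}_\delta$, with $\delta=0,\frac14,-\frac14,0$, respectively. Then (R1) holds. So does (R2), because $P$ and $Q$ are each uniform under every $\mathrm{Pr}_\delta$. For fixed $p,q$, the $2\times2$ table of the probabilities of $(a,b,p,q)$ has determinant zero, since
\[
\Bigl(1+\frac{pq}{64}\Bigr)\Bigl(1-\frac{pq}{64}\Bigr)=1-2^{-12}.
\]
Thus (R3) holds. The table of the probabilities of $(a,b)$ has nonzero determinant, so $A\ind B$ fails.
\end{proof}

The simplest choice, $\Gamma=\{I\ind Q\}$, already separates the two calculi.

\begin{theorem}\label{thm:six}
The rule with premises
\begin{gather*}
I\ind Q\mid AB,\qquad P\ind J\mid IAB,\qquad P\ind Q\mid JAB,\\
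AB\ind P,\qquad AB\ind Q,\qquad A\ind B\mid PQ
\end{gather*}
and conclusion $A\ind B$ is valid for all ranking functions, and it fails for a strictly positive distribution of six binary variables. In particular, no ranking function satisfies exactly the same statements as this distribution.
\end{theorem}
\begin{proof}
The rule is $\rho(\{I\ind Q\})$; apply Propositions \ref{prop:sound} and \ref{prop:prob}(2).
\end{proof}

In the other direction, the rule from (R4) to $A\ind B$ is valid for all distributions and fails in Example \ref{ex:studeny}; the discovery that ranks and probabilities obey different laws is due to Studen\'y \cite{Studeny93,Studeny95}. Thus neither of the two sets of laws considered in \cite{Spohn94} contains the other. In fact, they diverge in a way that admits no effective description.

\begin{theorem}\label{thm:compare}
Let $\mathcal R$, $\mathcal P$ and $\mathcal P_+$ be the sets of rules that are valid, respectively, for all natural conditional functions, for all distributions, and for all strictly positive distributions.
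\begin{enumerate}
\item No algorithm decides membership in $\mathcal R$ correctly on all the rules in $\mathcal P$.
\item None of the sets $\mathcal R\cap\mathcal P$, $\mathcal R\cap\mathcal P_+$ and $\mathcal R\setminus\mathcal P_+$ is recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:prob}, we have $\rho^+_\Phi\in\mathcal P\subseteq\mathcal P_+$ and $\rho_\Phi\notin\mathcal P_+$ for every instance $\Phi$. By Theorem \ref{thm:reduction}, each of these two rules belongs to $\mathcal R$ if and only if $\Phi$ holds in all finite monoids. The latter condition is $\Pi^0_1$-complete by Theorem \ref{thm:GL}.
\end{proof}

\section{Conclusions}

We set out to determine whether the laws of conditional independence for ranking functions can be described effectively. For natural conditional functions the answer is negative: these laws can be neither decided nor enumerated. Undecidability already appears with seven ranks, and it persists if one allows real ranks, the rank $\infty$, or infinite domains.

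The proof rests on Theorem \ref{thm:core}. That theorem shows that an agent who regards no world as impossible can still be constrained, by independence statements alone, to have beliefs that satisfy any given embedded multivalued dependencies. The rules built from it also show that the analogy between ranks and strictly positive probabilities fails in both directions, and that the laws common to the two calculi have no effective axiomatization either.

We leave three questions open. We do not know the least number of ranks for which the implication problem is undecidable. We do not know whether a rule as in Theorem \ref{thm:six} exists with four or five variables. Finally, for natural ranking functions on arbitrary domains we have shown that the set of valid rules is undecidable, but we have not determined whether it is recursively enumerable.

\end{document}
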